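\documentclass{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sm}{\setminus}
\newcommand{\IDP}{{\sc Induced Disjoint Paths}}

\begin{document}

\title{Induced Disjoint Paths, Asteroidal Number\\ and Subdivided Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \IDP\ problem asks to join $k$ given pairs of terminals by paths that do not meet or touch each other, except at their ends. Golovach, Paulusma and van Leeuwen solved it in polynomial time on AT-free graphs, provided that the pairs are distinct. They asked whether the pairs may be repeated, and whether their result extends to graphs of bounded asteroidal number.

\medskip
\noindent
We answer both questions at once. With $k$ part of the input and with repeated pairs, the problem can be solved in time $n^{O(a)}$ on graphs of asteroidal number~$a$. Under the Exponential Time Hypothesis, this exponent is optimal up to a constant factor. We then treat a much larger class, and give an $n^{O(q^2)}$-time algorithm for all graphs that exclude the once-subdivided star with $q$ leaves as an induced minor. Both algorithms find a solution of minimum weight.

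\medskip
\noindent
The legs of the excluded star cannot be enlarged. If $q\geq 3$ and each leg is replaced by any fixed connected graph on three or more vertices, then the problem becomes NP-complete, even for distinct pairs.
\end{abstract}

\section{Introduction}\label{s-intro}

An instance of \IDP\ consists of an $n$-vertex graph $G$ and a list of pairs $(s_1,t_1),\ldots,(s_k,t_k)$ of vertices, called {\it terminals}, with $s_i\neq t_i$. The task is to find $k$ distinct paths $P_1,\ldots,P_k$ such that:
\begin{itemize}
\item[1.] the ends of $P_i$ are $s_i$ and $t_i$;
\item[2.] a vertex that lies on two of the paths is an end of both;
\item[3.] if an inner vertex of $P_i$ has a neighbour $v$ on another path $P_j$, then $v$ is an end of both paths;
\item[4.] $P_i$ has no chord, except possibly the edge $s_it_i$.
\end{itemize}
On general graphs the problem is NP-complete already for $k=2$~\cite{Bi91,Fe89}.

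\medskip
\noindent
{\bf Remark 1.}
Terminals may be equal or adjacent, and the list may contain a pair several times. This is the version called {\sc Requirement Induced Disjoint Paths} in~\cite{GPV16}. If the pairs are distinct, then adjacent terminals $s_i,t_i$ can always be joined by their edge, and we obtain the problem studied in~\cite{GPV22}.

\medskip
\noindent
{\bf Remark 2.}
Our algorithms accept non-negative integer weights on the vertices, and they minimize the total weight of the inner vertices of the paths. An arithmetic operation on weights counts as one step.

\medskip
\noindent
{\bf Research Question.}
An independent set is {\it asteroidal} if, for any three of its vertices, each two are joined by a path avoiding the closed neighbourhood of the third. The {\it asteroidal number} of a graph is the largest size of such a set. A graph is {\it AT-free} if this number is at most~2. Golovach, Paulusma and van Leeuwen~\cite{GPV22} proved that \IDP\ with distinct pairs is polynomial-time solvable on AT-free graphs. Their Open Problem~1 asks about repeated pairs, and their Open Problem~3 asks about bounded asteroidal number. Both are special cases of the following question.

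\medskip
\noindent
{\it Which property of AT-free graphs makes \IDP\ tractable, and how far can this property be weakened?}

\subsection{Known Results}

Apart from AT-free graphs, polynomial-time algorithms with $k$ part of the input are known for chordal graphs~\cite{BGHHKP14}, circular-arc graphs~\cite{GPV16} and graphs given with a decomposition of bounded mim-width~\cite{JKT20}; see~\cite{BCDGK26} for another width parameter. Repeated pairs have been handled for interval graphs~\cite{GPV16}, and for AT-free graphs when all the pairs are equal~\cite{GPV22}. The latter algorithm calls the {\sc Independent Set} algorithm of Broersma et al.~\cite{BKKM99}, which works for every bounded asteroidal number.

Martin et al.~\cite{MPSV23} studied the more restrictive version in which terminals of different pairs are neither equal nor adjacent. They solved it in polynomial time on $(sP_3+P_6)$-free graphs, and in quasipolynomial time when any fixed induced path is excluded. They also showed that the classification changes under the definition of~\cite{GPV22}. Excluding an arbitrary induced minor does not suffice for tractability: Aboulker et al.~\cite{ABPT25} proved NP-completeness for $k=2$ on string graphs.

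\subsection{Our Main Results}

Let $S_q$ be the star $K_{1,q}$ with every edge subdivided once. We prove the following, where $k$ is part of the input and pairs may be repeated.
\begin{itemize}
\item[$\bullet$] \IDP\ can be solved in time $n^{O(a)}$ on graphs of asteroidal number at most $a$ (Theorem~\ref{t-ast}).
\item[$\bullet$] \IDP\ can be solved in time $n^{O(q^2)}$ on graphs that do not contain $S_q$ as an induced minor (Theorem~\ref{t-main}).
\end{itemize}
The first result settles Open Problems~1 and~3 of~\cite{GPV22}. The class in the second result contains all graphs of asteroidal number less than $q$. It also contains all $qK_2$-free graphs, all $P_5$-free graphs if $q\geq 2$, and all circular-arc graphs if $q\geq 3$. In particular, its asteroidal number is unbounded for every $q\geq 2$.

Section~\ref{s-hard} gives the limits of both results. The exponent $O(a)$ is optimal under the Exponential Time Hypothesis (Theorem~\ref{t-eth}). For a connected graph $H$ with a root, let $q*H$ consist of $q$ disjoint copies of $H$ and a new vertex adjacent to their roots, so that $S_q=q*K_2$. For every $q\geq 3$, the problem on graphs with no induced minor $q*H$ is polynomial-time solvable if $|V_H|\leq 2$ and NP-complete otherwise (Theorem~\ref{t-dich}). The problem is also NP-complete on graphs that, like AT-free graphs, have no induced cycle of length at least~6 (Theorem~\ref{t-holes}).

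The algorithm of~\cite{GPV22} follows a dominating path, which our graphs need not have. Instead, we repeatedly delete the closed neighbourhood of a vertex of the solution and pass to the resulting components, as Broersma et al.~\cite{BKKM99} do for independent sets. For bounded asteroidal number, only polynomially many components can arise. If we merely exclude $S_q$, there can be exponentially many, even in split graphs. We show that their boundaries can still be approximated well enough by polynomially many sets. Dynamic programming over such {\it containers}, with a canonical optimal solution, is an idea of Abrishami et al.~\cite{ACPRS}. Our containers come from Lemma~\ref{l-comp}, which is the main structural result of the paper. Its proof is inspired by the bounds of Farber~\cite{Fa89} and Alekseev~\cite{Al91} on the number of maximal independent sets in graphs without large induced matchings, and by the local version of these bounds due to Yolov~\cite{Yo18}. Our graphs, however, may have exponentially many maximal independent sets.

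\subsection{Applications to Other Problems}

In Section~\ref{s-app} we extend the algorithm of~\cite{GPV22} for anchored induced topological minors to graphs with no induced minor $S_q$. Because pairs may be repeated, we also obtain a polynomial-time algorithm for {\sc Maximum Weight Independent Set} on these graphs. For $q=2$ this is the theorem of Lokshtanov, Vatshelle and Villanger~\cite{LVV14} on $P_5$-free graphs. In contrast, there are trees whose exclusion as an induced minor leaves {\sc Independent Set} NP-hard~\cite{BC26,CMPR26}.

\section{Preliminaries}\label{s-pre}

Let $G=(V,E)$ be a finite simple graph with $n\geq 2$ vertices. For $U\subseteq V$, we write $N(U)$ for the set of vertices outside $U$ with a neighbour in $U$, and $N[U]=U\cup N(U)$. We identify components with their vertex sets. A set is {\it connected} if it is non-empty and induces a connected graph. Two sets are {\it anticomplete} if they are disjoint and no edge joins them. An {\it induced matching} $M$ is a set of pairwise anticomplete edges, and $V_M$ is the set of their ends. A {\it linear forest} is a disjoint union of paths. Its vertices can be partitioned into two independent sets, and its edges into three induced matchings.

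A graph $H$ is an {\it induced minor} of $G$ if there are disjoint connected {\it branch sets} $X_v\subseteq V$, $v\in V_H$, such that an edge joins $X_u$ and $X_v$ exactly when $uv\in E_H$. For $K\subseteq V$, let $\delta(K)$ be the set of edges between $N(K)$ and $V\sm N[K]$. We call $G$ {\it $q$-spider-free} if there is no connected set $K$ for which $\delta(K)$ contains an induced matching of $G$ with $q$ edges. Induced subgraphs inherit this property.

\begin{lemma}\label{l-spider}
A graph is $q$-spider-free if and only if it has no induced minor $S_q$. Every graph of asteroidal number less than $q$ is $q$-spider-free.
\end{lemma}

\begin{proof}
Suppose that $K$ is connected and $\delta(K)$ contains an induced matching $u_1v_1,\ldots,u_qv_q$ with $u_i\in N(K)$. Then $K$ and the singletons $\{u_i\},\{v_i\}$ are branch sets for $S_q$. Moreover, $\{v_1,\ldots,v_q\}$ is asteroidal, because $K\cup\{u_j,v_j\mid j\neq i\}$ is connected and avoids $N[v_i]$.

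Conversely, take branch sets for $S_q$, and let $K$ be that of the centre. The union of the two branch sets of a leg is connected, avoids $K$, and meets both $N(K)$ and $V\sm N[K]$. Hence it contains an edge of $\delta(K)$. These $q$ edges form an induced matching.\qed
\end{proof}

\section{Induced Disjoint Paths}\label{s-idp}

The proof has four phases. For bounded asteroidal number, only Phase~1, Lemma~\ref{l-ast} and Lemma~\ref{l-dp} are needed.

\medskip
\noindent
{\bf Phase 1.} Describe a solution as a vertex set, and show how to keep lists of partial solutions short.

\medskip
\noindent
{\bf Phase 2.} Construct small families of sets that separate a solution into parts.

\medskip
\noindent
{\bf Phase 3.} Use these families in a dynamic program. This handles bounded asteroidal number, as well as $q$-spider-free graphs with few terminals.

\medskip
\noindent
{\bf Phase 4.} Reduce the general problem on $q$-spider-free graphs to the case of few terminals.

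\subsection{Phase 1: Preprocessing}\label{s-prep}

Let $T$ be the set of terminals. From now on, a {\it pair} is a two-element subset of~$T$. If a listed pair is an edge of $G$, then we may take this edge as one of its paths, as in~\cite{GPV16,GPV22}; this does not increase the weight. Let $r(e)$ be the number of times that $e$ is listed, reduced by one if $e$ is listed and is an edge of $G$. Conditions~1--4 now translate into the following definition.

\medskip
\noindent
{\bf Definition.}
{\it A \emph{solution} of $(G,T,r)$ is a set $L\subseteq V\sm T$ such that every vertex of $L$ has exactly two neighbours in $L\cup T$, every component of $G[L]$ is the interior of a path between two distinct terminals, and exactly $r(e)$ of these paths join the pair~$e$. The paths are the \emph{routes} of $L$, and those joining $e$ are its \emph{$e$-routes}.}

\medskip
\noindent
We work with arbitrary triples $(G,T,r)$, where $r$ takes non-negative integer values. We may assume that these values are at most $n$. Number the vertices $v_1,\ldots,v_n$ and replace the weight $w(v_i)$ by $2^nw(v_i)+2^{i-1}$. Then distinct sets have distinct weights, and strict inequalities between the old weights of sets are preserved. So a yes-instance has a unique lightest solution, which we call {\it optimal}. Our algorithms check a set before returning it as a solution. Hence we need to prove their correctness only for yes-instances.

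Let $U\subseteq V$ and $B\subseteq V\sm(U\cup T)$, and let $\pi$ assign non-negative integers to the two-element subsets of $T\cup B$. The {\it subinstance} $(U,B,\pi)$ is the instance $(G[U\cup T\cup B],T\cup B,\pi)$, with the inherited weights. Its non-terminals are the vertices of $U\sm T$.

Let $L$ be the optimal solution of $(G,T,r)$, and put $B_U=L\cap N(U)$. Each component of $G[L\cap U]$ is the interior of a subpath of a route, and this subpath has two distinct ends in $T\cup B_U$. Let $\pi_U(e)$ be the number of these subpaths with set of ends~$e$.

\begin{lemma}\label{l-exchange}
The set $L\cap U$ is the optimal solution of $(U,B_U,\pi_U)$.
\end{lemma}

\begin{proof}
It is a solution by the definition of $\pi_U$. Let $L'$ be any solution of the subinstance. Match the routes of $L\cap U$ to routes of $L'$ with the same ends, and substitute the latter for the former in the routes of $L$. A vertex of $L\sm(U\cup B_U)$ has no neighbour in $U$. A vertex of $B_U$ has as many neighbours in $L'$ as in $L\cap U$, since this number is determined by $\pi_U$. Hence every vertex of $L''=(L\sm U)\cup L'$ has exactly two neighbours in $L''\cup T$, and $L''$ is a solution of $(G,T,r)$. Thus $L'$ is not lighter than $L\cap U$.\qed
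\end{proof}

There are too many functions $\pi$ to try them all, but we will always know a function that is close to $\pi_U$. Let $d$ be a function on the pairs, extended by zero to all other two-element subsets of $V$, and let $h\geq 1$. A {\it $(d,h)$-guess} for $U$ is a subinstance $(U,B,\pi)$ such that $|B|\leq h$, the values of $\pi$ are at most $n$, and $\pi$ differs from $d$ in at most $h$ places. There are $n^{O(h)}$ such guesses. We call $U$ {\it $(d,h)$-tame} if $(U,B_U,\pi_U)$ is one of them. Since each vertex of $B_U$ is an end of at most two subpaths,
\begin{equation}\label{e-boundary}
\text{$\pi_U$ is non-zero on at most $2|B_U|$ sets that meet $B_U$.}
\end{equation}

To {\it prune} a list of vertex sets at $U$ with respect to $(d,h)$, we keep, for each $(d,h)$-guess for $U$, the lightest set in the list that solves it, if there is one. We discard all other sets. Lemma~\ref{l-exchange} gives the following.

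\begin{lemma}\label{l-prune}
Pruning a list $\cL$ takes time $(|\cL|+1)n^{O(h)}$ and leaves $n^{O(h)}$ sets. If $U$ is $(d,h)$-tame and $L\cap U\in\cL$, then $L\cap U$ is kept.
\end{lemma}

\subsection{Phase 2: Obtaining Containers}\label{s-struct}

This phase does not involve terminals. We begin with two arguments on private neighbours. The first is the kind of argument used in~\cite{BKKM99}.

\begin{lemma}\label{l-ast}
Let $G$ have asteroidal number at most $a$, let $Z$ be an independent set, and let $C$ be a component of $G-N[Z]$. Then $N(C)\subseteq N(Z')$ for some $Z'\subseteq Z$ with $|Z'|\leq a$.
\end{lemma}

\begin{proof}
We have $N(C)\subseteq N(Z)$. Take a minimal $Z'\subseteq Z$ with this property. Each $z\in Z'$ has a neighbour $u_z\in N(C)$ with no other neighbour in $Z'$. For each $z\in Z'$, the set $C\cup\{u_y,y\mid y\in Z'\sm\{z\}\}$ is connected and avoids $N[z]$. So $Z'$ is asteroidal.\qed
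\end{proof}

\begin{lemma}\label{l-few}
Let $G$ be $q$-spider-free and let $C$ be connected. Let $\cK$ be a family of pairwise anticomplete subsets of $V\sm N[C]$. Suppose that $B\subseteq N(C)$ induces a linear forest and that each vertex of $B$ has a neighbour in a member of $\cK$. Then some subfamily of $\cK$ with fewer than $2q$ members has the same property.
\end{lemma}

\begin{proof}
Split $B$ into two independent sets. For each of them, say $B'$, take a minimal subfamily in which every vertex of $B'$ has a neighbour. Each member $K$ of this subfamily contains a vertex $v_K$ adjacent to some $u_K\in B'$ that has no neighbour in the other members. The edges $u_Kv_K$ form an induced matching in $\delta(C)$, so there are fewer than $q$ of them.\qed
\end{proof}

We will use the following observation twice. Let $I$ be independent, and let $P$ be a non-empty set of vertices that all have neighbours in $I$. Choose $p\in P$ with the fewest neighbours in $I$, and let $z$ be one of them. Then
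\begin{equation}\label{e-min}
\text{every vertex of $P$ has a neighbour in $\{z\}\cup(I\sm N(p))$.}
\end{equation}
Indeed, a vertex violating this would have fewer neighbours in $I$ than $p$ has.

\begin{lemma}\label{l-greedy}
Let $I$ be independent and let $P\subseteq N(I)$. There is an induced matching $p_1z_1,\ldots,p_mz_m$ with $p_j\in P$ and $z_j\in I$ such that, for each $v\in P$, there is an index $j$ for which one of the following holds:
\begin{itemize}
\item[a)] $v$ is adjacent to $z_j$;
\item[b)] $v$ is adjacent to $p_j$ and to a vertex of $I\sm N[p_j]$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|P|$. If $P=\emptyset$, take $m=0$. Otherwise choose $p_1,z_1$ as in~\eqref{e-min}. Every vertex of $P\cap N[\{p_1,z_1\}]$ satisfies a) or b) with $j=1$. By~\eqref{e-min}, the induction hypothesis applies to $I\sm N(p_1)$ and $P\sm N[\{p_1,z_1\}]$. Both sets are anticomplete to $\{p_1,z_1\}$, so we can add $p_1z_1$ to the matching obtained for them.\qed
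\end{proof}

A maximal independent set need not remain maximal when a neighbourhood is deleted from the graph. The next lemma restores maximality.

\begin{lemma}\label{l-max}
Let $A,K\subseteq V$ and let $I$ be a maximal independent set of $G[A]$. Then $G[A]$ has an induced matching $M\subseteq\delta(K)$, whose ends in $N(K)$ belong to~$I$, such that $I\sm N[K]$ is a maximal independent set of $G[A\sm N[K\cup V_M]]$.
\end{lemma}

\begin{proof}
Put $J=I\sm N[K]$ and $P=A\sm N[K\cup J]$. The set $P$ is disjoint from $I$. By maximality, each of its vertices has a neighbour in $I$, and this neighbour must lie in $N(K)$. Apply Lemma~\ref{l-greedy} to $I\cap N(K)$ and $P$. We obtain an induced matching $M\subseteq\delta(K)$ with $P\subseteq N[V_M]$. As $V_M\subseteq P\cup(I\sm J)$ is anticomplete to $J$, we have $J\subseteq A\sm N[K\cup V_M]\subseteq N[J]$.\qed
\end{proof}

We now come to the main structural lemma.

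\begin{lemma}\label{l-comp}
Let $G$ be $q$-spider-free and let $A\subseteq V$. In time $n^{O(q)}$ we can compute a family of sets that contains every component of $G-N[I]$, for every maximal independent set $I$ of $G[A]$.
\end{lemma}

\begin{proof}
Fix $I$, a component $C$ of $G-N[I]$, and a vertex $y\in C$. We encode $C$ by $O(q)$ vertices in such a way that it can be recovered without knowing $I$.

\medskip
\noindent
{\bf Encoding.}
We construct sets $A_j$, $I_j$ and $Z_j$, where $I_j$ is a maximal independent set of $G[A_j]$ and $I_j\cup Z_j\subseteq I$. Start with $A_0=A$, $I_0=I$ and $Z_0=\emptyset$. Let $C_j$ be the component of $G-N[I_j\cup Z_j]$ that contains $y$, so that $C_0=C$. Since $A_j\subseteq N[I_j]$, the set $C_j$ is disjoint from $A_j$. Put $P_j=N(C_j)\cap A_j$, and note that $P_j\subseteq N(I_j)$.

If $P_j=\emptyset$, we stop and put $m=j$. Otherwise choose $p_j\in P_j$ with the fewest neighbours in $I_j$, and let $z_j$ be one of them. Let $M_j$ be the matching given by Lemma~\ref{l-max} for $A_j$, $I_j$ and $K=\{p_j\}$. Define
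\begin{align*}
A_{j+1}&=A_j\sm N[\{p_j,z_j\}\cup V_{M_j}],\\
I_{j+1}&=I_j\sm N(p_j),\\
Z_{j+1}&=Z_j\cup\{z_j\}\cup(V_{M_j}\cap N(p_j)).
\end{align*}
As $I_{j+1}$ avoids $N[z_j]$, Lemma~\ref{l-max} shows that it is a maximal independent set of $G[A_{j+1}]$. We have $I_{j+1}\cup Z_{j+1}\subseteq I_j\cup Z_j$, and hence $C_j\subseteq C_{j+1}$. By~\eqref{e-min},
\begin{equation}\label{e-avoid}
P_j\cap C_{j+1}=\emptyset.
\end{equation}
The process stops, because the sets $A_j$ strictly decrease. The code of $C$ consists of $y$ and the sequence of triples $(p_j,z_j,M_j)$ for $0\leq j<m$.

\medskip
\noindent
{\bf The code is short.}
By the definition of $A_{j+1}$, the vertices chosen in step $j$ are anticomplete to those chosen in later steps. Hence the edges $p_jz_j$ form an induced matching. Likewise, $M=M_0\cup\cdots\cup M_{m-1}$ is an induced matching.

As $z_j\in Z_m$, we have $z_j\notin N[C_m]$ and $p_j\notin C_m$. The vertex $p_j$ has a neighbour in $C_j\subseteq C_m$. So $p_jz_j\in\delta(C_m)$ for all $j$, which gives $m<q$. It also follows that $C^*=C_m\cup\{p_0,\ldots,p_{m-1}\}$ is connected.

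Consider an edge $uv\in M_j$, where $u\in N(p_j)$ and $v\notin N[p_j]$. As $u\in Z_m$, we have $u\notin N[C_m]$ and $v\notin C_m$. If $v$ has a neighbour in $C_m$, then $uv\in\delta(C_m)$. Otherwise $v\notin N[C^*]$, because $v\notin N[p_i]$ for every $i$. Since $u\in N(C^*)$, we then have $uv\in\delta(C^*)$. Thus $M\subseteq\delta(C_m)\cup\delta(C^*)$, and so $|M|<2q$. We conclude that there are $n^{O(q)}$ possible codes.

\medskip
\noindent
{\bf Decoding.}
The code determines all the sets $A_j$ and $Z_j$. Since $P_m=\emptyset$, the set $C_m$ is anticomplete to $A_m$, which contains $I_m$. Hence $C_m$ is the component of $G-N[A_m\cup Z_m]$ that contains $y$.

Suppose that $C_{j+1}$ is known, and put
$$D=C_{j+1}\sm N[C_{j+1}\cap A_j].$$
We claim that $C_j$ is the component of $G[D]$ that contains $y$. By~\eqref{e-avoid}, $C_j$ is anticomplete to $C_{j+1}\cap A_j$, so $C_j\subseteq D$. It remains to show that $D$ avoids $N[v]$ for every $v\in I_j\cup Z_j$. This is clear if $v\in I_{j+1}\cup Z_{j+1}$. Otherwise $v\in I_j\subseteq A_j$, and $v$ is a vertex of $G-N[I_{j+1}\cup Z_{j+1}]$, as $I$ is independent. So either $N[v]$ misses $C_{j+1}$, or $v\in C_{j+1}\cap A_j$. In both cases $N[v]$ misses $D$.

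Hence we can compute $C_m,C_{m-1},\ldots,C_0=C$ from the code in polynomial time. We obtain the required family by running this procedure on all possible codes, ignoring those on which it fails.\qed
\end{proof}

\begin{lemma}\label{l-cut}
Let $G$ be $q$-spider-free and let $K$ be connected. In time $n^{O(q)}$ we can compute a family $\cY(K)$ with the following property. For every set $L$ that induces a linear forest, there is a set $Y\in\cY(K)$ that contains an end of every edge of $\delta(K)$ and satisfies $Y\cap L\subseteq N(K)$ and $|Y\cap L|\leq 3q$.
\end{lemma}

\begin{proof}
For each set $X$ of at most $2q$ vertices, apply Lemma~\ref{l-comp} to $A=V\sm N[K\cup X]$. For each resulting set $D$, put $D\cap N[K]$ in a family $\cW$.

We claim that for every independent set $I$, some $W\in\cW$ contains $K\cup(I\cap N[K])$ and is anticomplete to $J=I\sm N[K]$. We may assume that $I$ is maximal in $G$. By Lemma~\ref{l-max}, $J$ is a maximal independent set of $G[A]$ for one of our choices of $A$. The set $K$ lies in a component $D$ of $G-N[J]$. Then $W=D\cap N[K]=N[K]\sm N[J]$ is as claimed.

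Let $\cY(K)$ consist of the sets $N(W)$, where
$$W=(W_{11}\cap W_{12})\cup(W_{21}\cap W_{22})\qquad\text{with all } W_{ij}\in\cW.$$
Let $L$ induce a linear forest. Its edges split into three induced matchings, so at most $3q$ of them lie in $\delta(K)$. Let $B$ be the set of their ends in $N(K)$. Partition $(L\cap N[K])\sm B$ into independent sets $L_1,L_2$, and $L\sm N[K]$ into independent sets $L'_1,L'_2$. Each set $L_i\cup L'_j$ is independent; choose $W_{ij}$ for it by the claim. Then $K\cup L_1\cup L_2\subseteq W\subseteq N[K]$, and $W$ is anticomplete to $L\sm N[K]$. So $N(W)\cap L\subseteq B$. Finally, let $uv\in\delta(K)$ with $u\in N(K)$. If $u\in W$, then $v\in N(W)$. Otherwise $u\in N(W)$, as $K\subseteq W$.\qed
\end{proof}

\begin{lemma}\label{l-cont}
Let $G$ be $q$-spider-free. In time $n^{O(q^2)}$ we can compute a family of sets with the following property. If $L$ induces a linear forest, $Z\subseteq L$ is independent, and $C$ is a component of $G-N[Z]$, then some member $Y$ satisfies $N(C)\subseteq Y$ and $|Y\cap C\cap L|\leq 3q^2$.
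\end{lemma}

\begin{proof}
Take all sets $Y=\bigcup_{j=1}^m(N(z_j)\cup Y_j)$, where $0\leq m<q$, $p_j,z_j\in V$ and $Y_j\in\cY(\{p_j\})$.

Given $L$, $Z$ and $C$, apply Lemma~\ref{l-greedy} with $I=Z$ and $P=N(C)$. The matching $p_1z_1,\ldots,p_mz_m$ lies in $\delta(C)$, so $m<q$. Choose $Y_j\in\cY(\{p_j\})$ for $L$ by Lemma~\ref{l-cut}. The sets $N(z_j)$ miss $C$, so $|Y\cap C\cap L|\leq 3q^2$. Let $v\in N(C)$. If $v$ is adjacent to some $z_j$, then $v\in Y$. Otherwise $v$ is adjacent to some $p_j$ and to a vertex $z\in Z\sm N[p_j]$. Then $vz\in\delta(\{p_j\})$. We have $z\notin Y_j$, since $Y_j\cap L\subseteq N(p_j)$. Hence $v\in Y_j$.\qed
\end{proof}

\subsection{Phase 3: Dynamic Programming}\label{s-dp}

The next lemma holds for arbitrary graphs.

\begin{lemma}\label{l-dp}
There is an algorithm that, given $(G,T,r)$, an integer $b\geq 1$ and a non-empty family $\cY$ of vertex sets, returns a solution or {\tt no} in time $|\cY|^{O(1)}n^{O(b)}$. Suppose that the optimal solution $L$ exists, put $F=L\cup T$, and suppose that for every independent set $Z\subseteq L$ and every component $C$ of $G-N[Z]$,
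\begin{itemize}
\item[a)] $|F\cap N(C)|\leq b$, and
\item[b)] some $Y_C\in\cY$ contains $N(C)$ and is disjoint from $F\cap C$.
\end{itemize}
Then the algorithm returns $L$.
\end{lemma}

\begin{proof}
Add $\emptyset$ to $\cY$, and take $Y_C=\emptyset$ when $C$ is a component of $G$. Put $h=7(b+3)$. For $U\subseteq V$, let $d_U(e)=r(e)$ if the pair $e$ meets $U$, and $d_U(e)=0$ otherwise. In this proof, tameness of $U$ and pruning at $U$ refer to $(d_U,h)$.

\medskip
\noindent
{\bf Regions.}
We first define a tree of {\it regions}, which is used only in the analysis. The components of $G$ are regions. In a region $C$ that meets $L$ we choose a {\it pivot} $x\in L\cap C$, and the components of $G[C\sm N[x]]$ become the {\it child} regions of $C$. Thus each region is a component of $G-N[Z]$, where $Z\subseteq L$ is the independent set formed by the pivots of its proper ancestors.

A route is {\it enclosed} by $C$ if its interior lies in $C$ and both its ends lie outside~$C$. If $C$ encloses a route, we choose the pivot on such a route. Otherwise we choose it arbitrarily. This rule keeps the exponent linear in $b$.

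For a region $C$ with pivot $x$, put $F_C=F\cap(N(C)\cup N[x])$. As $x$ has two neighbours in $F$, we have $|F_C|\leq b+3$, and at most $2(b+2)$ pairs contained in $F_C$ meet $N(x)$.

\begin{quote}
(C1) The routes enclosed by a region join at most $2(b+2)$ distinct pairs.
\end{quote}
A component of $G$ encloses no route. Let $C'$ be a child of $C$, let $x$ be the pivot of $C$, and let $P$ be a route enclosed by $C'$. The ends of $P$ lie in $N(C')\subseteq N(C)\cup N(x)$. If $x$ lies on a route enclosed by $C$, then $N(x)$ contains no terminal of $C$. So $C$ also encloses $P$, and we use induction. Otherwise $C$ encloses no route, so $P$ has an end in $N(x)$. There are at most $2(b+2)$ such pairs in $F_C$.

\begin{quote}
(C2) If the region $C$ has a pivot, then every $U\subseteq C$ with $F\cap N(U)\subseteq F_C$ is tame.
\end{quote}
We have $|B_U|\leq b+3$. At most $b+3$ pairs have a route through $B_U$. Let $e$ be any other pair. The interior of each $e$-route is then contained in $U$ or disjoint from $N[U]$. If $e$ meets $U$, the first case always holds, and $\pi_U(e)=r(e)=d_U(e)$. If $e$ misses $U$ and $\pi_U(e)\neq 0$, then some $e$-route has its interior in $U$ and its ends in $F_C$. Either this route is enclosed by $C$, or $e$ contains a neighbour of the pivot. By (C1), this happens for at most $4(b+2)$ pairs. Together with~\eqref{e-boundary}, we find that $\pi_U$ and $d_U$ differ in at most $3(b+3)+4(b+2)\leq h$ places.

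\medskip
\noindent
{\bf The algorithm.}
Suppose that we have disjoint sets $U_1,\ldots,U_m$, each with a list. To {\it join} these lists, start with the list $\{\emptyset\}$. For $i=1,\ldots,m$, form all unions of a set in the current list with a set in the list of $U_i$, and prune at $U_1\cup\cdots\cup U_i$. If each $L\cap U_i$ is in its list and all the sets $U_1\cup\cdots\cup U_i$ are tame, then the result contains $L\cap(U_1\cup\cdots\cup U_m)$ by Lemma~\ref{l-prune}.

Let $\cR$ be the family of all components of the graphs $G-Y$, $Y\in\cY$. For each $R\in\cR$ we keep a list $\cL(R)$, initially $\{\emptyset\}$. We perform $n$ rounds. In a round, let $\cL^*$ be the union of all the lists at the start of the round, and recompute each $\cL(R)$ as follows.

\medskip
\noindent{\bf Step 1.} Consider every $x\in V$, every component $Q$ of $G[R\sm N[x]]$ and every $Y\in\cY$. Give each component $Q'$ of $G[Q\sm Y]$ the list $\{X\cap Q'\mid X\in\cL^*\}$. Join these lists to obtain $\cL(Q,Y)$.

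\medskip
\noindent{\bf Step 2.} For every $x\in V$, give each component $Q$ of $G[R\sm N[x]]$ the list $\bigcup_{Y\in\cY}\cL(Q,Y)$. Join these lists to obtain $\cL(R,x)$.

\medskip
\noindent{\bf Step 3.} Form all sets $X\cup X'$, where $X\in\cL(R,x)$ for some $x$, and $X'\subseteq R\sm T$ has at most three vertices. Prune at $R$, add $\emptyset$, and let $\cL(R)$ be the result.

\medskip
\noindent
After the last round, join the lists of the components of $G$. Return the lightest solution of $(G,T,r)$ in the result, or {\tt no} if there is none. Since $|\cR|\leq n|\cY|$ and pruned lists have size $n^{O(b)}$, the running time is as claimed.

\medskip
\noindent
{\bf Correctness.}
Call the components of $G[C\sm Y_C]$ the {\it pieces} of the region $C$. By~b), each piece $R$ belongs to $\cR$ and satisfies $F\cap N(R)\subseteq N(C)$.

\begin{quote}
(C3) After round $i$, we have $L\cap R\in\cL(R)$ for every piece $R$ of every region $C$ with $|L\cap C|\leq i$.
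\end{quote}
This is clear if $L\cap C=\emptyset$. Otherwise let $x$ be the pivot of $C$, and let $Q$ be a component of $G[R\sm N[x]]$. Then $F\cap N(Q)\subseteq F_C$, and $Q$ lies in a child $C'$ of $C$. Take $Y=Y_{C'}$. Each component $Q'$ of $G[Q\sm Y]$ lies in a piece $R'$ of $C'$. As $|L\cap C'|<i$, induction gives $L\cap R'\in\cL^*$. So $L\cap Q'$ is in the list of $Q'$.

By~b), the set $Q\cap Y$ is disjoint from $F$. Hence every union $U$ of components of $G[Q\sm Y]$ satisfies $F\cap N(U)\subseteq F\cap N(Q)$, and is tame by (C2). So $\cL(Q,Y)$ contains $L\cap(Q\sm Y)=L\cap Q$. Unions of components of $G[R\sm N[x]]$ are also tame by (C2), so $\cL(R,x)$ contains $(L\cap R)\sm N[x]$. Finally, $|L\cap N[x]|\leq 3$ and $R$ is tame by (C2), so Step~3 keeps $L\cap R$. This proves (C3).

Each component of $G$ is its own piece. A union $U$ of components of $G$ has $B_U=\emptyset$ and $\pi_U=d_U$, so it is tame. Hence the final list contains $L$.\qed
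\end{proof}

\begin{theorem}\label{t-ast}
For $a\geq 1$, \IDP\ can be solved in time $n^{O(a)}$ on graphs of asteroidal number at most $a$, even with repeated pairs and with weights.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l-dp} with $b=2a$ and $\cY=\{N(Z')\mid Z'\subseteq V,\ |Z'|\leq a\}$. Given $Z$ and $C$, take $Z'$ from Lemma~\ref{l-ast}. The set $N(Z')$ contains $N(C)$ and misses $C$, which gives~b). Each vertex of $Z'\subseteq L$ has exactly two neighbours in $F$, which gives~a).\qed
\end{proof}

A terminal is {\it active} if it lies in a pair $e$ with $r(e)>0$.

\begin{lemma}\label{l-fewterm}
If $G$ is $q$-spider-free and at most $\tau$ terminals are active, then in time $n^{O(q^2+\tau)}$ we can find the optimal solution of $(G,T,r)$ or report that there is none.
\end{lemma}

\begin{proof}
No vertex of a solution is adjacent to an inactive terminal. So we may delete the inactive terminals and their non-terminal neighbours, and assume that $|T|\leq\tau$. Let $\cY$ consist of all sets obtained from a member of the family of Lemma~\ref{l-cont} by deleting at most $3q^2+\tau$ vertices. We apply Lemma~\ref{l-dp} with $b=4q+\tau$.

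Let $Z$ and $C$ be as in that lemma. By Lemma~\ref{l-few}, applied to the singletons of $Z$, the set $L\cap N(C)$ lies in the neighbourhood of fewer than $2q$ vertices of $Z$. Each of these has at most two neighbours in $L$, so a) holds. For~b), take the set $Y$ given by Lemma~\ref{l-cont} and delete $Y\cap C\cap F$ from it.\qed
\end{proof}

\subsection{Phase 4: Reducing the Number of Terminals}\label{s-term}

In a $q$-spider-free graph the active terminals may contain a large clique, and then condition~a) of Lemma~\ref{l-dp} can fail. We therefore first decompose the graph along its terminals.

Let $G$ be $q$-spider-free. Fix a set $T_0\subseteq T$ with $|T_0|\leq 1$, and assume that $T\neq T_0$. A {\it cluster} is a component of $G[T\sm T_0]$. Distinct clusters are anticomplete.

\medskip
\noindent
{\bf The decomposition.}
We build a binary tree whose nodes are vertex sets, each inner node being the disjoint union of its two children. We recursively process pairs $(C,Z)$, starting with $(V\sm T_0,\emptyset)$. In all later pairs, $Z$ is a union of clusters and $C$ is a component of $G-(T_0\cup N[Z])$.

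If $C$ contains no terminal, it is a leaf. Otherwise it contains a whole cluster $K=\{x_1,\ldots,x_c\}$. Order $K$ so that $K_j=\{x_1,\ldots,x_j\}$ is connected for $1\leq j\leq c$, and let $K_0=\emptyset$. Put
$$U_j=C\sm\bigl(K_j\cup(N(K_j)\sm T)\bigr)\qquad\text{and}\qquad D_j=U_{j-1}\sm U_j.$$
Then $U_0=C$ and $U_c=C\sm N[K]$. The children of $U_{j-1}$ are $D_j$ and $U_j$. The set $D_j$ is a leaf, which we call a {\it block}. It consists of $x_j$ and non-terminal neighbours of $x_j$. If $U_c$ is empty, it is a leaf. Otherwise we split off the components of $G[U_c]$ one at a time, and process $(C',Z\cup K)$ for each component $C'$. The tree has $O(n)$ nodes and can be built in polynomial time.

A node $U$ that is not a block {\it owns} a pair $e$ if $e\subseteq U\cup T_0$. The block $D_j$ owns the pairs that are owned by $U_{j-1}$ but not by $U_j$. Let $r_U(e)=r(e)$ if $U$ owns $e$, and $r_U(e)=0$ otherwise. Put $g=3q(2q+1)$.

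\begin{lemma}\label{l-node}
For each node $U$ we can compute in time $n^{O(q^2)}$ a family $\cR_U$ of subsets of $U\sm T$ with the following property. If the optimal solution $L$ exists, then some $R\in\cR_U$ is $(r_U,3g)$-tame and contains all but at most $g$ vertices of $L\cap U$.
\end{lemma}

\begin{proof}
In the notation above, $U$ is $U_j$, or $D_j$, or a union of components of $G[U_c]$, for some processed pair $(C,Z)$. In the last case put $j=c$. Consider all families $\cK$ that consist of fewer than $2q$ clusters and of the sets $K_i$ with $i\in\{j-1,j\}$ and $i\geq 1$. Let $\cR_U$ consist of all sets
$$R=U\sm(T\cup Y),\qquad\text{where } Y=\bigcup_{K'\in\cK}Y_{K'}\ \text{ and }\ Y_{K'}\in\cY(K').$$

We now describe the right choices. We have $L\cap N(C)\subseteq N(Z)$. If $Z=\emptyset$, we need no clusters. Otherwise $C$ is connected, and Lemma~\ref{l-few} gives fewer than $2q$ clusters in $Z$ whose neighbourhoods cover $L\cap N(C)$. Use these clusters in $\cK$, and choose each $Y_{K'}$ for $L$ by Lemma~\ref{l-cut}. Then $|Y\cap L|\leq g$. It remains to show that $R$ is $(r_U,3g)$-tame.

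\begin{quote}
(C4) Every edge $uv$ with $u\in U\sm T$ and $v\in L\sm U$ has an end in $Y$. If $U=D_j$, this also holds with $U_{j-1}$ or $U_j$ in place of $U$.
\end{quote}
It suffices to find $K'\in\cK$ such that exactly one of $u,v$ lies in $N[K']$. If $v\notin C$, then $v\in L\cap N(C)$, and one of the chosen clusters works. Let $v\in C$. For the set $U_i$ we have $v\in N(K_i)$ and $u\notin N[K_i]$. The same holds with $i=c$ for a union of components of $G[U_c]$. For $D_j$ we have $u\in N(K_j)\sm N[K_{j-1}]$, whereas $v\in N(K_{j-1})$ or $v\notin N[K_j]$.

\begin{quote}
(C5) Let $P$ be an $e$-route whose interior avoids $Y$. This interior lies in $U$ if $U$ owns $e$, and is disjoint from $U$ otherwise.
\end{quote}
Suppose first that $U$ is not a block. By (C4), the interior lies in $U$ or is disjoint from it. Assume that it lies in $U$, and let $s\in e\sm T_0$. Then $s$ is adjacent to a non-terminal of $U$, so $s\notin Z\cup K_j$. Distinct clusters are anticomplete, so $s\notin N[Z]$. As $s$ has a neighbour in $U$, it follows that $s\in C$, and then that $s\in U$. So $U$ owns~$e$.

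Conversely, let $e\subseteq U\cup T_0$. As $|T_0|\leq 1$, some $s\in e$ lies in $U$. Let $u$ be the neighbour of $s$ on $P$. All terminal neighbours of $u$ belong to $e$, so $u\notin N[Z\cup K_j]$. As $u$ is adjacent to $s$, we get $u\in U$. Hence the whole interior lies in $U$.

If $U=D_j$, we apply this argument to $U_{j-1}$ and to $U_j$. This proves (C5).

\medskip
By (C4), we have $B_R\subseteq Y\cap L$, so $|B_R|\leq g$. At most $g$ pairs have a route with an inner vertex in $Y$. For every other pair $e$, (C5) gives $\pi_R(e)=r_U(e)$. By~\eqref{e-boundary}, $\pi_R$ and $r_U$ differ in at most $3g$ places.\qed
\end{proof}

\begin{theorem}\label{t-main}
For $q\geq 1$, \IDP\ can be solved in time $n^{O(q^2)}$ on graphs that do not contain $S_q$ as an induced minor, even with repeated pairs and with weights.
\end{theorem}

\begin{proof}
By Lemma~\ref{l-spider}, these graphs are $q$-spider-free. We prove the following for $i=2,1,0$, in this order: given $(G,T,r)$ and a set $T_0$ of $i$ terminals that are adjacent to all non-terminals, we can find the optimal solution, if there is one, in time $n^{O(q^2)}$. The theorem is the case $i=0$.

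If $i=2$, every route must join the pair $T_0$. So we return {\tt no} if another terminal is active, and apply Lemma~\ref{l-fewterm} otherwise.

Let $i\leq 1$. If $T=T_0$, there are no pairs and we return $\emptyset$. Otherwise we build the decomposition. From the leaves upwards, we compute for each node $U$ a list $\cL(U)$ of $n^{O(q^2)}$ sets that contains $L\cap U$. We first compute a list for each $R\in\cR_U$.

\medskip
\noindent
{\bf Case 1.} $U$ is a leaf without terminals.\\
Then $U$ owns no pair, so $r_U=0$. Every $(r_U,3g)$-guess for $R$ therefore has at most $6g$ active terminals. We list the optimal solutions of these guesses by Lemma~\ref{l-fewterm}.

\medskip
\noindent
{\bf Case 2.} $U$ is a block $D_j$.\\
The $i+1$ terminals of $T_0\cup\{x_j\}$ are adjacent to all vertices of $R$. We list the optimal solutions of all $(r_U,3g)$-guesses for $R$ by the algorithm for $i+1$.

\medskip
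\noindent
{\bf Case 3.} $U$ has children $U'$ and $U''$.\\
We form all sets $(X'\cup X'')\cap R$ with $X'\in\cL(U')$ and $X''\in\cL(U'')$, and prune at $R$ with respect to $(r_U,3g)$.

\medskip
\noindent
Let $\cL(U)$ consist of all sets obtained from a member of one of these lists by adding at most $g$ vertices of $U\sm T$. For the set $R$ promised by Lemma~\ref{l-node}, the list contains $L\cap R$. This follows from Lemma~\ref{l-exchange} in Cases~1 and~2, and from Lemma~\ref{l-prune} in Case~3. Hence $L\cap U\in\cL(U)$. We return the lightest solution in the list of the root, or {\tt no} if there is none.

As $g=O(q^2)$, each node requires $n^{O(q^2)}$ steps and calls. Each call is on an induced subgraph of $G$ and takes time $n^{O(q^2)}$. There are only three values of $i$, so the total time is $n^{O(q^2)}$.\qed
\end{proof}

\section{Induced Topological Minors and Independent Sets}\label{s-app}

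In {\sc Anchored Induced Topological Minor} we are given graphs $G$ and $H$ with $V_H\subseteq V_G$. We ask for an induced subgraph of $G$ that is a subdivision of $H$ in which each vertex of $H$ represents itself. The reduction below is the one used in~\cite{BGHHKP14,GPV22}.

\begin{corollary}\label{c-top}
If $G$ has no induced minor $S_q$, then {\sc Anchored Induced Topological Minor} can be solved in time $n^{O(q^2)}$. Without anchors, an induced subdivision of $H$ can be detected in time $n^{|V_H|+O(q^2)}$.
\end{corollary}

\begin{proof}
Return {\tt no} if $G[V_H]$ has an edge that is not in $H$. Otherwise put $T=V_H$, let $r(e)=1$ for $e\in E_H\sm E_G$, and let $r(e)=0$ for all other pairs. The required subgraphs are exactly the graphs $G[T\cup L]$, where $L$ solves $(G,T,r)$. The proof of Theorem~\ref{t-main} applies to this triple. For the second statement, try all choices of anchors.\qed
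\end{proof}

\begin{corollary}\label{c-mis}
{\sc Maximum Weight Independent Set} can be solved in time $n^{O(q^2)}$ on graphs with no induced minor $S_q$.
\end{corollary}

\begin{proof}
We may assume that $q\geq 2$. Add two non-adjacent vertices $s,t$ that are adjacent to all of $V_G$. An induced matching with at least two edges avoids $s$ and $t$, and if $K$ contains $s$ or $t$, then $\delta(K)$ contains no edge of $G$. So the new graph is still $q$-spider-free. The solutions for $k$ copies of the pair $(s,t)$ are the independent sets of $G$ of size $k$. Apply Theorem~\ref{t-main} for each $k$, with weights $w_{\max}-w(v)$.\qed
\end{proof}

\section{Hardness Results}\label{s-hard}

In {\sc Multicoloured Independent Set}, the vertex set of a graph is partitioned into cliques $V_1,\ldots,V_k$, and we ask for an independent set that meets all of them. This problem is W[1]-hard with parameter $k$. Under the Exponential Time Hypothesis (ETH), it has no $f(k)n^{o(k)}$-time algorithm for any computable function~$f$; see~\cite[Chapters 13 and 14]{CFK15}.

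\begin{theorem}\label{t-eth}
\IDP\ is W[1]-hard when parameterized by the asteroidal number $a$. Under ETH it has no $f(a)n^{o(a)}$-time algorithm for any computable $f$. This holds even if all terminals are distinct and non-adjacent.
\end{theorem}

\begin{proof}
Given $V_1,\ldots,V_k$, add terminals $s_i,t_i$ with neighbourhood $V_i$ for each $i$. Every non-terminal has two terminal neighbours, so each route has one inner vertex. The solutions are thus the independent sets that meet every $V_i$. The new graph is covered by the $2k$ cliques $V_i\cup\{s_i\}$ and $\{t_i\}$, so $a\leq 2k$.\qed
\end{proof}

For the other two results we reduce from {\sc Satisfiability}. We may assume that each variable has exactly two positive occurrences $o_1,o_2$ and one negative occurrence $o_3$. Indeed, we can give each occurrence its own variable, link the copies of a variable by a cycle of implications, and negate variables where necessary.

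For each clause $c$, create a pair $e_c$ of two new terminals. For each variable, create pairs $e_{o_1},e_{o_2},e_{o_3}$ in one of two ways.
\begin{itemize}
\item[$\bullet$] {\it Construction A}: they are the two-element subsets of a set of three new terminals.
\item[$\bullet$] {\it Construction B}: they are three disjoint pairs of new terminals.
\end{itemize}
Each of these pairs is listed once. Two terminals are adjacent unless they form a listed pair. For each occurrence $o$, say in the clause $c$, add three non-terminals $u_o$, $v_o$ and $v'_o$. Join $u_o$ and $v_o$ to both terminals of $e_o$, join $v'_o$ to both terminals of $e_c$, and add the edge $v_ov'_o$. For each variable, add the edges $u_{o_1}u_{o_3}$ and $u_{o_2}u_{o_3}$. In the resulting graph $G$, the components of $G-T$ are the edges $v_ov'_o$ and the paths $u_{o_1}u_{o_3}u_{o_2}$.

\begin{lemma}\label{l-sat}
In both constructions, the instance has a solution if and only if the formula is satisfiable.
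\end{lemma}

\begin{proof}
Every non-terminal has exactly two terminal neighbours. So a solution is an independent set of non-terminals with exactly one common neighbour of each listed pair.

Given a satisfying assignment, take $u_o$ for each occurrence whose literal is true, and $v_o$ for each other occurrence. For each clause, also take $v'_o$ for one true occurrence $o$ in it. This is a solution.

Conversely, given a solution $L$, make a variable false exactly when $u_{o_3}\in L$. Each clause has an occurrence $o$ with $v'_o\in L$. Then $v_o\notin L$, so $u_o\in L$. If $o$ is negative, its variable is false. If $o$ is positive, then $u_{o_3}\notin L$, and its variable is true. In both cases the clause is satisfied.\qed
\end{proof}

\begin{theorem}\label{t-dich}
Fix $q\geq 3$ and a connected rooted graph $H$. On graphs with no induced minor $q*H$, \IDP\ is polynomial-time solvable if $|V_H|\leq 2$. Otherwise it is NP-complete, even for distinct pairs.
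\end{theorem}

\begin{proof}
If $|V_H|\leq 2$, then $q*H$ is an induced subgraph of $S_q$, and Theorem~\ref{t-main} applies. Let $|V_H|\geq 3$. The problem is in NP, so by Lemma~\ref{l-sat} it suffices to show that the graph of Construction~A has no induced minor $3*H$.

Suppose that it has one. Let $K$ be the branch set of the central vertex, and let $X_1,X_2,X_3$ be the unions of the branch sets of the three copies of $H$. These three sets are connected and pairwise anticomplete, and each has at least three vertices.

If $X_i$ contains no terminal, then it is a path $u_{o_1}u_{o_3}u_{o_2}$, and its branch sets are singletons. So exactly one of its vertices has a neighbour in $K$. This is impossible, since every vertex of $N(X_i)$ is a terminal with two neighbours in $X_i$.

Hence each $X_i$ contains a terminal $x_i$. As $x_1,x_2,x_3$ are pairwise non-adjacent, they are the three terminals of one variable. Then every neighbour of $x_1$ is adjacent to $x_2$ or $x_3$. But $x_1$ has a neighbour in $X_1$, a contradiction.\qed
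\end{proof}

\begin{theorem}\label{t-holes}
\IDP\ is NP-complete, even for disjoint pairs, on graphs with no induced cycle of length at least~$6$ and no induced path on nine vertices.
\end{theorem}

\begin{proof}
Use Construction~B. The two terminals of a listed pair have the same neighbourhood, so an induced path or cycle on at least five vertices contains at most one of them. Its terminals are therefore pairwise adjacent. So there are at most two of them, and they are consecutive. The components of $G-T$ have at most three vertices. Hence such a cycle has at most five vertices, and such a path has at most eight.\qed
\end{proof}

\section{Concluding Remarks}\label{s-con}

Of the properties of AT-free graphs, the absence of a once-subdivided star as an induced minor is enough to make \IDP\ tractable, with no restriction on the terminal pairs. The absence of long induced cycles is not enough, unless $\mathrm{P}=\mathrm{NP}$. We leave two questions open.

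\subsection{Open Problem 1}

By Lemma~\ref{l-spider} and Theorem~\ref{t-eth}, the exponent in Theorem~\ref{t-main} cannot be $o(q)$ under ETH. Can it be lowered from $O(q^2)$ to $O(q)$? We have also made no attempt to reduce the hidden constants, so the question of~\cite{GPV22} about a fast algorithm for AT-free graphs is not answered here.

\subsection{Open Problem 2}

Theorems~\ref{t-dich} and~\ref{t-holes} use adjacent terminals, which are allowed in~\cite{GPV22}. Suppose that all terminals are distinct and non-adjacent. Is the problem then polynomial-time solvable whenever some fixed subdivision of a star is excluded as an induced minor? A positive answer would make the quasipolynomial cases for paths in~\cite{MPSV23} polynomial.

\end{document}
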